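# Between the LIL and the LSL with a single truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gut, Jonsson and Stadtmüller [*Bernoulli* **16** (2010) 1–22] found the almost sure size of delayed sums of width $n/L(n)$, with $L$ slowly varying, under a necessary and sufficient moment condition. We give a short, elementary proof of their theorem. One truncation and Lindeberg's replacement argument yield the upper bound, the lower bound and the necessity of finite variance. No smoothness or monotonicity of $L$ is needed.

## 1. Introduction

Let $X, X_1, X_2,\ldots$ be i.i.d. random variables, and put $S_0=0$ and $S_n=X_1+\cdots+X_n$. If $X$ has mean 0 and variance $\sigma^2$, the *law of the iterated logarithm* (LIL) of Hartman and Wintner [8] gives
$$\limsup_{n\to\infty}\frac{S_n}{\sqrt{2n\log\log n}}=\sigma\qquad\text{a.s.}$$
Its counterpart for the *delayed sums*, or *windows*,
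$$T_{n,n+k}=S_{n+k}-S_n$$
is Lai's *law of the single logarithm* (LSL) [10]. There the width is $k=n^\alpha$ with $0<\alpha<1$, the norming is $\sqrt{2(1-\alpha)n^\alpha\log n}$, and higher moments are required.

Gut, Jonsson and Stadtmüller [6] settled the intermediate widths $n/L(n)$, where $L$ is slowly varying and
$$L\text{ is differentiable},\qquad L(x)\nearrow\infty,\qquad xL'(x)/L(x)\searrow. \tag{1.1}$$
They cut each summand into three parts. Kolmogorov's two exponential bounds handle the smallest part. The middle part requires the Kahane–Hoffmann–Jørgensen inequality and a counting argument with de Bruijn conjugates. For the necessity of finite variance they appeal to an adaptation of Feller's argument [5]. They also give a proof with one truncation, but it needs a stronger moment assumption ([6], Theorem 6.1). The sequel [7], on random fields, treats the middle part more quickly for logarithms and iterated logarithms, and retains the double truncation and the exponential bounds.

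In this paper we truncate once, at the norming constant itself, and compare each window with a normal variable. The errors in this comparison need not be smaller than the normal tails. They only have to be *summable*, and their summability is exactly the tail condition in the theorem. Since the comparison is two-sided and does not require finite variance, it serves for both bounds and for the converse.

The ingredients are classical. The replacement argument is Lindeberg's [11], and Pinsky [12] used it to obtain the tail estimate behind the LIL. Summable errors in the normal approximation appear in Heyde's approach to the LIL [9]. Closest to our argument is the work of Einmahl and Li [4] and Einmahl [3] on general laws of the iterated logarithm, which also truncates at the norming constant and sums third moments. Our contribution is to show that this scheme, in its most elementary form, gives the whole theorem of [6].

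The result is stated in Section 2 and proved in Section 3. Section 4 contains an example outside (1.1), and Section 5 compares the proof with other approaches.

## 2. Setup and main result

Let $L$ be a positive, measurable, slowly varying function with $L(x)\to\infty$. Set
$$a_n=\lfloor n/L(n)\rfloor,\qquad d_n=\log L(n)+\log\log n,\qquad f(n)=\min\{a_nd_n,\,n\}.$$
Throughout, $n\ge n_0$, where $n_0$ is so large that $L(n)$, $a_n$ and $d_n$ are at least 1 from there on. As the inverse of $f$ we take $f^{-1}(y)=\operatorname{Card}\{n\ge n_0:f(n)<y\}$.

**Theorem 2.1.** *Let $X,X_1,X_2,\ldots$ be i.i.d. If $EX=0$, $EX^2=\sigma^2$ and*
$$Ef^{-1}(X^2)<\infty, \tag{2.1}$$
*then*
$$\limsup_{n\to\infty}\frac{T_{n,n+a_n}}{\sqrt{2a_nd_n}}=\sigma\qquad a.s. \tag{2.2}$$
*Conversely, with no moments assumed, if*
$$P\Big(\limsup_{n\to\infty}\frac{|T_{n,n+a_n}|}{\sqrt{a_nd_n}}<\infty\Big)>0, \tag{2.3}$$
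*then (2.1) holds, $EX=0$, and (2.2) holds with $\sigma^2=\operatorname{Var}X<\infty$.*

Under the additional assumption (1.1), this is Theorem 2.1 of [6].

**Remark 2.1.** We have $Ef^{-1}(X^2)=\sum_nP(X^2>f(n))$. Hence (2.1) is equivalent to
$$EX^2<\infty\qquad\text{and}\qquad\sum_nP(X^2>a_nd_n)<\infty. \tag{2.4}$$
By Lemma 3.2 below, (2.4) is unaffected if $a_nd_n$ is replaced by a sequence of the same order. In particular, the rounding of $a_n$ is immaterial.

## 3. Proof of Theorem 2.1

Write
$$T_n=T_{n,n+a_n},\qquad c_n=\sqrt{2a_nd_n},\qquad h_n=E\min\{1,|X/c_n|^3\},$$
and let $Z$ be standard normal. We exclude the trivial case $X=0$ a.s.

We use two textbook facts about a slowly varying function $\ell$ ([1], Theorem 1.2.1 and Proposition 1.5.10). First, $\ell(\lambda x)/\ell(x)\to1$ uniformly for $\lambda$ in compact subsets of $(0,\infty)$. Second, $\int_x^\infty t^{-3/2}\ell(t)\,dt\sim2x^{-1/2}\ell(x)$. The first gives
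$$a_n\sim a_m,\qquad d_n-d_m\to0,\qquad c_n\sim c_m\qquad\text{as } m\to\infty,\ n/m\to1. \tag{3.1}$$
Since $c_n/\sqrt n$ is asymptotic to a slowly varying function, the second then gives a constant $C$ such that
$$\sum_{n\ge m}c_n^{-3}\le Cm\,c_m^{-3}\qquad\text{for all }m\ge n_0. \tag{3.2}$$

### 3.1. Truncation and normal comparison

The first lemma is Lindeberg's argument. It needs no moment assumption.

**Lemma 3.1.** *Let $U$ be the sum of $N$ independent copies of a random variable $\xi$. Put $\xi'=\xi I\{|\xi|\le1\}$, and let $G$ be normal, possibly degenerate, with mean $NE\xi'$ and variance $N\operatorname{Var}\xi'$. Then, for all real $x$ and all $\varepsilon>0$,*
$$P(G>x+\varepsilon)-R\le P(U>x)\le P(G>x-\varepsilon)+R,$$
*where $R=C_\varepsilon N\,E\min\{1,|\xi|^3\}$ and $C_\varepsilon$ depends only on $\varepsilon$.*

**Proof.** Choose a $C^3$ function $g:\mathbb R\to[0,1]$ that equals 0 on $(-\infty,x-\varepsilon]$ and 1 on $[x,\infty)$, with $\|g'''\|_\infty$ depending only on $\varepsilon$. Let $\gamma$ be normal with the same mean and variance as $\xi'$. Then
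$$\|\gamma\|_3\le|E\xi'|+\|Z\|_3\|\xi'\|_2\le3\|\xi'\|_3 .$$
For any real $w$, the second order Taylor polynomials of $g(w+\xi')$ and $g(w+\gamma)$ at $w$ have the same expectation. Therefore
$$\begin{aligned}|Eg(w+\xi)-Eg(w+\gamma)|&\le P(|\xi|>1)+\tfrac16\|g'''\|_\infty\big(E|\xi'|^3+E|\gamma|^3\big)\\&\le C_\varepsilon E\min\{1,|\xi|^3\}.\end{aligned}$$
Replace the summands of $U$ by independent copies of $\gamma$, one at a time, conditioning at each step on the sum $w$ of the other terms. This gives $|Eg(U)-Eg(G)|\le R$, and so
$$P(U>x)\le Eg(U)\le Eg(G)+R\le P(G>x-\varepsilon)+R.$$
For the other inequality, interchange $U$ and $G$ and replace $x$ by $x+\varepsilon$. $\square$

The second lemma, a standard one (compare [3], Section 3), identifies the summability of these errors with the tail condition.

**Lemma 3.2.** *For each $K>0$,*
$$\sum_nP(|X|>Kc_n)<\infty\iff\sum_nh_n<\infty .$$

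**Proof.** Replacing $X$ by $X/K$ changes $h_n$ by at most a constant factor, so we may take $K=1$. One implication follows from $P(|X|>c_n)\le h_n$. For the other, let $M$ be the first $n\ge n_0$ with $c_n\ge|X|$. Then $EM\le n_0+\sum_nP(|X|>c_n)<\infty$ and, by (3.2),
$$\sum_n\min\{1,|X/c_n|^3\}\le M+c_M^3\sum_{n\ge M}c_n^{-3}\le(1+C)M.$$
Now take expectations. $\square$

In view of (2.4), condition (2.1) thus says that $EX^2<\infty$ and $\sum_nh_n<\infty$.

### 3.2. A family of subsequences

Fix $\delta\in(0,1]$ and, starting from $n_0$, define
$$n_{k+1}=n_k+\lceil\delta a_{n_k}\rceil,\qquad k\ge0.$$
Then $n_k\to\infty$ and $n_{k+1}/n_k\to1$. Suppose that a positive sequence satisfies $u_n\sim u_m$ as $m\to\infty$, $n/m\to1$. Its sum over $n_k\le n<n_{k+1}$ is then asymptotic to $\delta a_{n_k}u_{n_k}$. As in the Cauchy–Schlömilch condensation test, it follows that
$$\sum_ka_{n_k}u_{n_k}<\infty\iff\sum_nu_n<\infty. \tag{3.3}$$

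By (3.1), this applies to $u_n=h_n$, because $h_n/h_m$ lies between 1 and $(c_m/c_n)^3$. It also applies to
$$u_n=\frac{e^{-\theta d_n}}{a_n}\sim\frac{L(n)^{1-\theta}}{n(\log n)^\theta},\qquad\theta>0.$$
Since $L(n)\ge1$, we see that $\sum_k\exp\{-\theta d_{n_k}\}$ converges if and only if $\theta>1$. As $\log P(Z>z)\sim-z^2/2$ for $z\to\infty$, we obtain
$$\sum_kP\big(Z>\rho\sqrt{2d_{n_k}}\big)\quad\begin{cases}<\infty&\text{if }\rho>1,\\=\infty&\text{if }0<\rho<1.\end{cases} \tag{3.4}$$

### 3.3. Sufficiency along subsequences

The following result is used for both bounds. Its symmetric case, in which infinite variance is allowed, is used for the converse.

**Proposition 3.1.** *Let $\sum_nh_n<\infty$ and $\sigma^2=EX^2\in(0,\infty]$. Assume either that $EX=0$ and $\sigma<\infty$, or that $X$ is symmetric. If $t>0$ and $N_k\sim ta_{n_k}$ are positive integers, then*
$$\sum_kP(S_{N_k}>xc_{n_k})\quad\begin{cases}<\infty&\text{if }x>\sigma\sqrt t,\\=\infty&\text{if }0<x<\sigma\sqrt t.\end{cases}$$

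**Proof.** Apply Lemma 3.1 with $\xi=X/c_{n_k}$ and $N=N_k$. The errors $C_\varepsilon N_kh_{n_k}$ are summable by (3.3), so only the normal variables remain to be considered. They can be written as
$$G_k=\mu_k+\frac{s_kZ}{\sqrt{2d_{n_k}}},$$
where $s_k\ge0$ and
$$\mu_k=\frac{N_k}{c_{n_k}}EXI\{|X|\le c_{n_k}\},\qquad s_k^2=\frac{N_k}{a_{n_k}}\operatorname{Var}\big(XI\{|X|\le c_{n_k}\}\big)\to t\sigma^2.$$
In the symmetric case $\mu_k=0$. In the other case,
$$|\mu_k|\le\frac{N_k}{c_{n_k}}E|X|I\{|X|>c_{n_k}\}\le\frac{N_k\sigma^2}{c_{n_k}^2}\to0.$$

If $x>\sigma\sqrt t$, choose $\varepsilon>0$ and $\rho>1$ with $x-\varepsilon>\rho\sigma\sqrt t$. Then, for large $k$,
$$P(G_k>x-\varepsilon)\le P\big(Z>\rho\sqrt{2d_{n_k}}\big).$$
If $0<x<\sigma\sqrt t$, choose $\varepsilon>0$ and $\rho\in(0,1)$ with $x+\varepsilon<\rho\sigma\sqrt t$. Then, for large $k$,
$$P(G_k>x+\varepsilon)\ge P\big(Z>\rho\sqrt{2d_{n_k}}\big).$$
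Both assertions now follow from (3.4). $\square$

Take $\delta=1$ and $N_k=a_{n_k}$. The windows $T_{n_k}=S_{n_{k+1}}-S_{n_k}$ are independent, and $T_{n_k}$ is distributed as $S_{N_k}$. Under the assumptions of Proposition 3.1, the second Borel–Cantelli lemma therefore gives
$$\limsup_{n\to\infty}T_n/c_n\ge\sigma\qquad\text{a.s.}, \tag{3.5}$$
also when $\sigma=\infty$. This proves the lower bound in (2.2).

### 3.4. Sufficiency for the entire sequence

We need the first entrance argument behind Lévy's inequalities, often called the Feller–Chung lemma.

**Lemma 3.3.** *Let $(A_j)$ and $(B_j)$ be finite or infinite sequences of events. Suppose that each $B_j$ has probability at least $1/2$ and is independent of the $\sigma$-field generated by $\{A_i,\,i\le j\}$. Then*
$$P\Big(\bigcup_jA_j\Big)\le2P\Big(\bigcup_j(A_j\cap B_j)\Big).$$

**Proof.** The events $A_j^*=A_j\setminus\bigcup_{i<j}A_i$ are disjoint, and $P(A_j^*)\le2P(A_j^*\cap B_j)$. Sum over $j$. $\square$

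Assume that $EX=0$ and that (2.1) holds. Given $N$, put $r=\sigma\sqrt{2N}$ and $B_j=\{S_N-S_j\ge-r\}$ for $0\le j\le N$. Chebyshev's inequality gives $P(B_j)\ge1/2$. Apply Lemma 3.3 first with $A_j=\{\max_{i\le j}(S_j-S_i)>z+2r\}$ and then with $A_j=\{S_j>z+r\}$. For every $z$, this yields
$$\begin{aligned}P\Big(\max_{0\le i\le j\le N}(S_j-S_i)>z+2r\Big)&\le2P\Big(\max_{0\le i\le N}(S_N-S_i)>z+r\Big)\\&=2P\Big(\max_{0\le j\le N}S_j>z+r\Big)\le4P(S_N>z),\end{aligned} \tag{3.6}$$
where the equality comes from reversing the order of the summands.

Let $y>\sigma$. Choose $\delta\in(0,1]$ and $x$ with $\sigma\sqrt{1+2\delta}<x<y$, and set $N_k=\lceil(1+2\delta)a_{n_k}\rceil$. By (3.1) and because $d_n\to\infty$, we have, for large $k$ and all $n_k\le n<n_{k+1}$,
$$n+a_n\le n_k+N_k\qquad\text{and}\qquad yc_n\ge xc_{n_k}+2\sigma\sqrt{2N_k}.$$
Thus all these windows lie in one stretch of $N_k$ summands, and (3.6) gives
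$$P\big(T_n>yc_n\text{ for some }n\in[n_k,n_{k+1})\big)\le4P(S_{N_k}>xc_{n_k}).$$
The right-hand side is summable by Proposition 3.1. By the first Borel–Cantelli lemma, $\limsup T_n/c_n\le y$ a.s. Letting $y\downarrow\sigma$ and recalling (3.5), we obtain (2.2).

### 3.5. Necessity

Assume (2.3). Since $T_n$ involves only the $X_j$ with $j>n$, the zero-one law shows that $\limsup|T_n|/c_n$ is a.s. a finite constant. Let a superscript $s$ denote symmetrization, that is, subtraction of an independent copy of the whole sequence. Then, for some $K<\infty$,
$$P(|T_n^s|>Kc_n\ \text{infinitely often})=0. \tag{3.7}$$

*The tails.* Let $A_n=\{X_{n+1}^s>Kc_n\}$ and $B_n=\{T_n^s-X_{n+1}^s\ge0\}$. The event $B_n$ depends only on the $X_j^s$ with $j\ge n+2$, and $P(B_n)\ge1/2$ by symmetry. Lemma 3.3 and (3.7) give
$$P\Big(\bigcup_{n\ge m}A_n\Big)\le2P\Big(\bigcup_{n\ge m}\{T_n^s>Kc_n\}\Big)\to0\qquad\text{as }m\to\infty.$$
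The $A_n$ are independent, so the second Borel–Cantelli lemma yields
$$\sum_nP(|X^s|>Kc_n)=2\sum_nP(A_n)<\infty. \tag{3.8}$$

*The variance.* By (3.8) and Lemma 3.2, the lower bound (3.5) applies to the symmetric variable $X^s$, unless $X^s=0$ a.s. In either case, (3.7) forces $E(X^s)^2\le K^2$. The weak symmetrization inequality
$$P(|X-\operatorname{med}X|>z)\le2P(|X^s|>z),\qquad z>0,$$
now shows that $EX^2<\infty$ and, together with (3.8), that $\sum_nP(|X|>2Kc_n)<\infty$. Lemma 3.2 gives (2.4), and hence (2.1).

*The mean.* Since $T_n$ is distributed as $S_{a_n}$, the weak law of large numbers gives $T_n/a_n\to EX$ in probability. But $T_n=O(c_n)=o(a_n)$ a.s., so $EX=0$.

The direct part now applies and gives (2.2) with $\sigma^2=\operatorname{Var}X$. This completes the proof of Theorem 2.1. $\square$

## 4. A further example

The corollaries and examples in Sections 2 and 5 of [6] are special cases of Theorem 2.1. Here is a case in which (1.1) fails. We write $\log^+x=\max\{\log x,1\}$.

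**Example 4.1.** Let $L(x)=(2+\sin\sqrt{\log x})\log x$. Then
$$\frac{xL'(x)}{L(x)}=\frac1{\log x}+\frac{\cos\sqrt{\log x}}{2\sqrt{\log x}\,(2+\sin\sqrt{\log x})}$$
tends to 0 and changes sign infinitely often. So $L$ is slowly varying but not eventually monotone. Moreover, $d_n\sim2\log\log n$, and $f^{-1}(y)$ is of order $y\log y/\log\log y$. Theorem 2.1 gives the following.

**Corollary 4.1.** *For this $L$, if $EX=0$, $EX^2=\sigma^2$ and*
$$EX^2\frac{\log^+|X|}{\log^+\log^+|X|}<\infty,$$
*then*
$$\limsup_{n\to\infty}\frac{T_{n,n+a_n}}{\sqrt{4a_n\log\log n}}=\sigma\qquad a.s.$$

## 5. A comparison with other approaches

*Exponential bounds.* Kolmogorov's bounds require summands of order at most $\sqrt{a_n/d_n}$, whereas the tail condition only removes summands of order $\sqrt{a_nd_n}$ and above. The range in between is the middle part in [6] and [7]. Lemma 3.1 works directly at the upper level, so no middle part arises. In addition, (3.3) makes it unnecessary to know how fast $n_k$ grows. In [6] this growth is found from a differential equation and a lemma that uses (1.1).

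*The Berry–Esseen theorem.* The uniform Berry–Esseen bound for the truncated summands has a third moment term larger than ours by a factor of order $d_n^{3/2}$. We gain this factor by allowing the level to move by $\varepsilon c_n$, which does not affect (2.2). This is why Taylor's formula is enough.

*Strong approximation.* Under a summability condition like that of Lemma 3.2, partial sums can be coupled with sums of independent normal variables having truncated variances; see [3], Section 3. One could approach the direct part through such a coupling, a time change and the Csörgő–Révész theorem on Brownian increments ([2], Theorem 1.2.1). That route rests on two substantial theorems, neither of which is needed here.
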